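\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathcal A}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\numberwithin{equation}{section}

\begin{document}
\title{Compact CR manifolds with prescribed automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every connected linear Lie group is the identity component of
the automorphism group of a compact strictly pseudoconvex CR manifold of
higher codimension, and also of a compact real hypersurface with
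nondegenerate indefinite Levi form. In particular, every finite-dimensional
real Lie algebra occurs in each of these classes. For strictly pseudoconvex
manifolds of hypersurface type, theorems of J. Lee and R. Schoen allow only
compact groups and the group of the sphere. In the indefinite case we also
realize every real linear algebraic group, and many infinite discrete groups,
as the group of all automorphisms preserving the coorientation.
\end{abstract}
\maketitle

\section{Introduction}

For a CR manifold $M$, let $\A(M)$ be its group of CR automorphisms and
$\A_0(M)$ the identity component. A Lie group is \emph{linear} if it has a
faithful finite-dimensional representation. Our main result is the following.

\begin{bigtheorem}\label{A}
Let $G$ be a connected linear Lie group. There are compact, connected,
real-analytic CR manifolds $M$ with $\A_0(M)\cong G$ of each of the following
two kinds.
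\begin{enumerate}
\item $M$ is strictly pseudoconvex and Levi generating, of CR codimension
greater than one.
\item $M$ is a Levi-nondegenerate real hypersurface in a compact complex
manifold. In this case no closed noncompact subgroup of $\A_0(M)$ preserves
a contact form.
\end{enumerate}
\end{bigtheorem}

Definitions are recalled in \S\ref{back}. By Ado's theorem, it follows that
every finite-dimensional real Lie algebra is the algebra of all CR vector
fields on a compact manifold of either kind. This includes algebras which
belong to no algebraic group, such as that of $\R\ltimes\R^2$, where $t\in\R$
acts with eigenvalues $e^t$ and $e^{\sqrt2\,t}$.

When the codimension is one and the Levi form is definite, the list of
possible groups is short and completely known.

\begin{theorem}\label{LS}
Consider compact, connected, strictly pseudoconvex CR manifolds $M$ of
hypersurface type.
\begin{enumerate}
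\item \textup{(J. Lee \cite{Lee})} If $\A_0(M)$ is noncompact, then $M$ is
the standard sphere.
\item \textup{(R. Schoen \cite{Schoen})} This remains true with $\A(M)$ in
place of $\A_0(M)$.
\item \textup{(E. Bedford and J. Dadok \cite{BD}, R. Saerens and W. Zame
\cite{SZ})} Every compact Lie group is $\A(M)$ for some $M$.
\end{enumerate}
\end{theorem}

Part (1) builds on work of S. Webster, and in dimensions at least five part
(2) is due to D. Burns; see \cite{Lee}. Together with the Ferrand--Obata
theorem in conformal geometry, these results are leading evidence for the
expectation of G. D'Ambra and M. Gromov \cite{DG} that compact rigid
geometries with noncompact automorphism groups are special enough to be
classified. The first question in such a classification is which groups can
occur; compare \cite{BFM}.

Examples were already known to be more plentiful in indefinite signature.
C. Frances \cite{Frances} disproved the Lichnerowicz conjecture for
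pseudo-Riemannian conformal structures by dividing a polynomial metric by a
contraction. The same method gives the following.

\begin{theorem}[J. Case, S. Curry, and V. Matveev \cite{CCM}]
For $2\le p\le q$ there are compact CR manifolds of Levi signature $(p,q)$
which are not locally flat and which carry a CR flow preserving no contact
form.
\end{theorem}

T. Aldape \cite{Aldape} has extended this to parabolic geometries of real rank
at least three. These constructions produce particular groups. Theorem
\ref{A} shows that if one gives up either codimension one or definiteness in
Theorem \ref{LS}, then no restriction on the Lie algebra remains.

Our hypersurfaces are cooriented. Let $\A^+(M)$ denote the subgroup of
$\A(M)$, of index at most two, that preserves the coorientation. For two
classes of groups we can prescribe all of its components.

\begin{bigtheorem}\label{B}
Let $L\subset\GL_m(\R)$ be a real algebraic group, and let
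$\omega=(1+\sqrt5)/2$. Then $L$ is isomorphic to $\A^+(M)$ for some compact,
connected, real-analytic, Levi-nondegenerate hypersurface $M$. The same holds
for the discrete group $L\cap\GL_m(\Z[\omega])$.
\end{bigtheorem}

For example, $\A^+(M)$ can be $\Z^2$ or $\SL_m(\Z[\omega])$.

Noncompact groups have previously been prescribed on noncompact spaces.
G. Shabat and A. Tumanov \cite{ST} realized connected linear groups on bounded
domains, and J. Winkelmann \cite{Wink} and S.-J. Kan \cite{Kan} realized
connected Lie groups on Stein manifolds. Those actions are proper, so there
are many invariant perturbations with which to remove unwanted automorphisms.
On a compact manifold a noncompact group has very few invariants, and that
method is not available.

We start instead from a weighted homogeneous polynomial $F$ with prescribed
linear symmetries, and make it part of the defining equations. As in
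\cite{Frances,CCM}, compactness is obtained by dividing by a dilation. Two
difficulties then arise. The dilation lies in a one-parameter group, which
descends to unwanted automorphisms of the quotient; and the symmetries of a
polynomial form an algebraic group. We remove the first difficulty by making
the dilation act, through the unit $\omega$, on additional variables taken
modulo a lattice. Its fractional powers do not preserve the lattice. (This use
of units is familiar from Hilbert modular cusps and Inoue surfaces
\cite{Inoue}.) For the second, we fiber the whole construction over a torus,
with monodromy having unipotent and hyperbolic parts. Translations of the
torus then enter the symmetry equations both linearly and exponentially, and
such equations are enough to define any connected linear group.

The dimension of our examples depends on $G$ and is large, as is their
codimension or the index of their Levi form. We do not treat nonlinear groups
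except up to local isomorphism, and we say nothing about Levi signature
$(1,q)$, the case left open in \cite{CCM}.

Section \ref{back} fixes conventions and lists the results we quote. Section
\ref{poly} constructs the polynomial $F$. Theorem \ref{A}(1) is proved in
Section \ref{spc}, and Theorems \ref{A}(2) and \ref{B} in Section \ref{hyp}.

\section{Background}\label{back}

Let $M$ be a CR manifold with complex tangent bundle $H\subset TM$. Its
\emph{CR codimension} is the rank of $TM/H$. A \emph{conormal} is a real
covector annihilating $H$. Each conormal has a Levi form, which is a Hermitian
form on $H$. For a generic submanifold of complex Euclidean space, the Levi
forms are the restrictions to $H$ of the complex Hessians of real linear
combinations of the defining functions. We call $M$
\begin{itemize}
\item \emph{Levi generating} if every nonzero conormal has nonzero Levi form,
that is, if $H+[H,H]=TM$;
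\item \emph{Levi nondegenerate} if it is Levi generating and the Levi forms at
each point have no common kernel;
\item \emph{strictly pseudoconvex} if at each point some conormal has positive
definite Levi form.
\end{itemize}
On a Levi-generating manifold, real-valued CR functions are locally constant.
A \emph{CR vector field} is a real vector field whose local flow preserves the
CR structure. A field $Y$ tangent to a generic submanifold of $\C^N$ is CR
exactly when its components $Yz_1,\dots,Yz_N$ are CR functions.

We use the following four results.
\begin{enumerate}
\item[(R1)] If $M$ is connected, real analytic, and Levi nondegenerate, then
its smooth CR automorphisms form a Lie group acting analytically
\cite{BRWZ}. For compact $M$, the Lie algebra of this group consists of all CR
vector fields.
\item[(R2)] A smooth CR function on a real hypersurface whose Levi form has
eigenvalues of both signs at every point extends holomorphically to a
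neighborhood. This is H. Lewy's theorem; see \cite{Boggess}.
\item[(R3)] On a Levi-nondegenerate quadric $\Im w=\Phi(z,\bar z)$, with
$\Phi$ a vector-valued Hermitian form, the components of every analytic CR
vector field are polynomials in $(z,w)$ \cite{Bel,IK}.
\item[(R4)] On the manifold of maximal isotropic subspaces for a Hermitian
form of signature $(n,n+1)$, every germ of an analytic CR vector field comes
from $\mathfrak{su}(n,n+1)$ \cite[Thm.~4.5]{KZ}.
\end{enumerate}

For algebraic groups we refer to \cite{OV}. We need three theorems of
Chevalley: the derived algebra of a linear Lie algebra is algebraic; a compact
subgroup of $\GL_m(\R)$ is algebraic; and a normal algebraic subgroup of an
algebraic group is the kernel of a rational representation.

Finally, put
\[
\omega=(1+\sqrt5)/2,\qquad R=\Z[\omega]\oplus i\Z[\omega].
\]
Let $b\mapsto\tilde b$ be the automorphism of the ring $R$ which fixes $i$ and
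sends $\omega$ to $\tilde\omega=-1/\omega$. It commutes with complex
conjugation, and the pairs $(b,\tilde b)$ form a cocompact lattice in $\C^2$.
The positive units of $\Z[\omega]$ are the powers of $\omega$, and
$1-\omega=\tilde\omega$ is a unit. On a coordinate, as opposed to an element
of $R$, a tilde merely denotes a second, independent coordinate.

\section{An invariant polynomial}\label{poly}

Define a representation of $\R$ on $\R^6$ by
\[
\rho_0(t)=
\begin{pmatrix}1&t\\0&1\end{pmatrix}\oplus
\begin{pmatrix}\cos2\pi t&-\sin2\pi t\\ \sin2\pi t&\cos2\pi t\end{pmatrix}
\oplus\exp\left(t\log\begin{pmatrix}2&1\\1&1\end{pmatrix}\right).
\]
For $a\in\R^k$, let $\rho(a)=\rho_0(a_1)\oplus\dots\oplus\rho_0(a_k)$. This is
a faithful representation on $\R^l$, where $l=6k$, and
$\rho(\Z^k)\subset\SL_l(\Z)$. The functions $a_j$, $e^{2\pi ia_j}$, and
$\omega^{2a_j}$ are linear combinations of the entries of $\rho(a)$.

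\begin{lemma}\label{group}
Let $G$ be a connected Lie group with a faithful representation on $\R^m$.
There are $k\ge3$ and a real algebraic group
$L\subset\GL_l(\R)\times\GL_m(\R)$ such that $G$ is isomorphic to the identity
component of
\[
G'=\{(a,g)\in\R^k\times\GL_m(\R):(\rho(a),g)\in L\}.
\]
\end{lemma}

\begin{proof}
Let $\overline G$ be the Zariski closure of $G$. The group $[G,G]$ has
algebraic Lie algebra, so it is closed. The quotient $G/[G,G]$ is the product
of a vector group $\R^j$ and a compact torus. Let $e\colon G\to\R^j$ be the
projection, and let $G_1$ be its kernel, which is connected.

The image of $G_1$ in the quotient of $\overline G$ by the Zariski closure of
$[G,G]$ is compact, hence algebraic. Its preimage is a normal algebraic
subgroup of $\overline G$ with identity component $G_1$. Choose a rational
representation $\chi$ of $\overline G$ with this kernel. On $G$ we have
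$\chi=\pi\circ e$ for some representation $\pi$ of $\R^j$.

The entries of $\pi(t)$ are polynomials in $t$ and in finitely many
exponentials $e^{\mu(t)}$ and $e^{i\nu(t)}$, where $\mu$ and $\nu$ are real
linear forms. Let $\iota\colon\R^j\to\R^k$ be the linear map whose components
are the coordinates of $t$, the forms $\mu/(2\log\omega)$, the forms
$\nu/2\pi$, and three zeros. Then $\pi(t)=\Pi(\rho(\iota t))$ for a polynomial
map $\Pi$.

Let $L$ be the Zariski closure of $\{(\rho(\iota e(g)),g):g\in G\}$. The map
$g\mapsto(\iota e(g),g)$ is an injective homomorphism from $G$ to the Lie
group $G'$. The relations
\[
a\in\iota(\R^j),\qquad g\in\overline G,\qquad\chi(g)=\Pi(\rho(a))
\]
are algebraic conditions on $(\rho(a),g)$, so they hold throughout $G'$.
Therefore the projection $(a,g)\mapsto a$ has image of dimension at most $j$
and kernel contained in $\ker\chi$. It follows that
$\dim G'\le j+\dim G_1=\dim G$.
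\end{proof}

In the next lemma $l$ and $m$ are arbitrary, and one of them may be zero.
Given real representations $V_0,\dots,V_s$ of $L$, we write
\[
v=(u,v_0,\dots,v_s)\in\C\oplus(V_0\otimes\C)\oplus\dots\oplus(V_s\otimes\C)
=\C^n,
\]
and let $L$ act on $\C^n$, trivially on $u$. Give $u$ weight $1$ and $v_j$
weight $j+1$. For $c>0$, let $\delta_c$ be the dilation which multiplies a
variable of weight $d$ by $c^d$.

\begin{lemma}\label{F}
Let $L\subset\GL_l(\R)\times\GL_m(\R)$ be a real algebraic group. There are
representations $V_0,\dots,V_s$ of $L$, with $s\ge4$, where $V_0=\R^l$ and
$V_2=\R^l\oplus\R^m$ are the standard ones, an odd integer $D>2s+2$, and a
real polynomial $F$ on $\C^n$, such that the following hold.
\begin{enumerate}
\item $F$ is $L$-invariant and divisible by $|u|^4$, and
$F\circ\delta_c=c^DF$.
\item $F=|u|^4(\Re u)^{D-4}$ when $v_1=\dots=v_s=0$.
\item Suppose $C\in\GL_n(\C)$ preserves the weight spaces and
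$F\circ C=\kappa F$ with $\kappa>0$. Then $C$ is the composition of
$\delta_c$, where $c=\kappa^{1/D}$, with an element of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=\R^l\oplus\R^m$. We first recall Chevalley's construction. Let $I$ be
the space of polynomials on $\operatorname{End}V$ of degree at most $d$ that
vanish on $L$, with $d$ so large that $I$ defines $L$ in $\GL(V)$. Left
multiplication by $g\in\GL(V)$ preserves $I$ exactly when $g\in L$. If
$f_1,f_2,\dots$ is a basis of $I$, then $p=\det(f_i(X_j))$ is a nonzero
polynomial on a sum of copies of $V$ (take $p=1$ if $I=0$), and
\begin{equation}\label{line}
p\circ g\in\R p\quad\Longleftrightarrow\quad g\in L.
\end{equation}
For $g\in L$ write $p\circ g=\chi(g)p$.

Take $V_1=V^*$. Let $V_2,\dots,V_{s-2}$ be the copies of $V$ on which $p$ is
defined, using at least one copy. Let $V_{s-1}$ and $V_s$ be $\R$, with the
actions $\chi$ and $\chi^{-1}$. Put $p_0=1$, and let $p_1,p_2,\dots$ be the
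following finite list of $L$-invariant polynomials:
\[
\langle v_1,v_0\rangle,\qquad
\langle v_1,v_j\rangle\quad(2\le j\le s-2),\qquad v_{s-1}v_s,
\]
and the multihomogeneous components of $v_s\,p(v_2,\dots,v_{s-2})$. If $d_i$
is the weighted degree of $p_i$, choose a sufficiently large odd $D$ and set
\[
F=|u|^4\sum_i(\Re u)^{D-4-i-d_i}(\Im u)^i\,p_i(\Re v_0,\dots,\Re v_s).
\]
Properties (1) and (2) are clear.

Let $C$ be as in (3). By (2), the linear forms $\Re(u\circ C)$ and $\Re u$
have the same zeros on the space of weight one. Hence $u\circ C=cu$ with $c$
real, and $c^D=\kappa$. Since $D$ is odd, $c>0$. Composing with
$\delta_c^{-1}$, we may assume $c=\kappa=1$. Now $C$ sends $v_0$ to
$g_0v_0+bu$, and $v_j$ to $g_jv_j$ for $j\ge1$. The terms of $F\circ C=F$
which are linear in $v_1$ and free of $v_2,\dots,v_s$ give
\[
\langle\Re g_1v_1,\Re(g_0v_0+bu)\rangle=\langle\Re v_1,\Re v_0\rangle,
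\]
so $b=0$. Comparing powers of $\Im u$, we see that $C$ preserves each function
$p_i(\Re v)$.

Each $v_j$ occurs in a bilinear pairing on our list, and is purely imaginary
exactly when that pairing of real parts vanishes for all values of the other
variable. So $g_j$ preserves $iV_j$, and is therefore real. The pairings now
show that $g_2,\dots,g_{s-2}$ all equal one map $g$, that $g_1$ is its
contragredient, that $g_0=g|_{V_0}$, and that $g_{s-1}g_s=1$. The remaining
polynomials give $g_s\cdot(p\circ g)=p$. By \eqref{line}, $g\in L$ and
$g_s=\chi(g)^{-1}$.
\end{proof}

\section{Strictly pseudoconvex manifolds}\label{spc}

Fix $G$, take $k$, $L$, and $G'$ from Lemma \ref{group}, and take $F$ from
Lemma \ref{F}. For a square matrix $Z$ write $\Im Z=(Z-Z^*)/2i$. Put
\begin{gather*}
\Sigma=\{\tau\in\C^k:|\Im\tau|=1\},\\
Q=\{(v,Z)\in\C^n\times\C^{n\times n}:\Im Z=vv^*,\ (v,Z)\ne0\},
\end{gather*}
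and $B=\Sigma\times Q$. Define a real symmetric matrix of size $1+l$ by
\[
\Psi(\tau,v)=\begin{pmatrix}F(v)&\psi^T\\ \psi&0\end{pmatrix},\qquad
\psi=|u|^4(\Re u)^{D-5}\rho(-\Re\tau)\Re v_0.
\]
Choose an integer $q>k+n$. Let $x,\tilde x$ be complex $(1+l)\times q$
matrices, and let $W,\tilde W$ be complex square matrices of size $1+l$. Let
$S$ be the generic submanifold defined by
\begin{equation}\label{S}
(\tau,v,Z)\in B,\qquad\Im W=xx^*+\Psi(\tau,v),\qquad
\Im\tilde W=\tilde x\tilde x^*.
\end{equation}
The fibers of the projection $\varpi\colon S\to B$ are translates of a single
Levi-nondegenerate quadric.

We let three kinds of transformations act on $S$. Coordinates that are not
mentioned are fixed.

\begin{enumerate}
\item[(i)] For matrices $b$ and $\beta=\beta^*$ with entries in $R$, let
\begin{equation}\label{heis}
\begin{aligned}
x&\mapsto x+b,&W&\mapsto W+\beta+i(2xb^*+bb^*),\\
\tilde x&\mapsto\tilde x+\tilde b,\qquad&
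\tilde W&\mapsto\tilde W+\tilde\beta+i(2\tilde x\tilde b^*+\tilde b\tilde b^*).
\end{aligned}
\end{equation}
These maps form a group $\Lambda$. If we allow arbitrary complex $b,\tilde b$
and Hermitian $\beta,\tilde\beta$, we get a nilpotent Lie group $\mathcal N$
acting simply transitively on each fiber, in which $\Lambda$ is a cocompact
lattice.
\item[(ii)] For $\mu\in\Z^k$, put $\sigma=1\oplus\rho(-\mu)$ and let
\[
(\tau,x,\tilde x,W,\tilde W)\mapsto
(\tau+\mu,\sigma x,\sigma\tilde x,\sigma W\sigma^T,\sigma\tilde W\sigma^T).
\]
\item[(iii)] With $c=\omega^{2/D}$, let $h$ be the map
\[
(v,Z,x,\tilde x,W,\tilde W)\mapsto
(\delta_cv,\delta_cZ\delta_c,\omega x,\tilde\omega\tilde x,
\omega^2W,\tilde\omega^2\tilde W).
\]
\end{enumerate}
All of them preserve \eqref{S}, and they generate a group
$\Gamma=\Lambda\rtimes(\Z^k\times\langle h\rangle)$. The quotient
$\Gamma/\Lambda$ acts freely, properly, and cocompactly on $B$. Hence
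$M=S/\Gamma$ is a compact, connected, real-analytic CR manifold.

\begin{lemma}\label{levi}
The manifold $M$ is strictly pseudoconvex and Levi generating. Every CR vector
field on $S$ projects to a field on $B$ of the form $Y_\Sigma+Y_Q$, where
$Y_\Sigma$ and $Y_Q$ are CR vector fields on $\Sigma$ and $Q$.
\end{lemma}

\begin{proof}
A conormal of $S$ is given by a real number $t$ and Hermitian matrices
$\alpha,\beta,\tilde\beta$. Its Levi form is the direct sum of
\[
t\,\mathcal L_\Sigma+\tr(\alpha\,dv\,dv^*)+\partial\bar\partial\tr(\beta\Psi)
\quad\text{and}\quad
\tr(\beta\,dx\,dx^*)+\tr(\tilde\beta\,d\tilde x\,d\tilde x^*).
\]
Here $\mathcal L_\Sigma$ is the Levi form of $\Sigma$, which is positive
definite of rank $k-1$. At any given point the sum is positive definite when
$\beta=\tilde\beta=I$, $\alpha=tI$, and $t$ is large. If
$(\beta,\tilde\beta)\ne0$, it has rank at least $q$. Otherwise its rank is
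less than $q$, and it vanishes only when $(t,\alpha)=0$. This proves the first
assertion.

It also shows that the conormals pulled back from $B$ are exactly those of
Levi rank less than $q$. Their annihilator $\mathcal D=d\varpi^{-1}(H_B)$ is
thus invariant under local CR automorphisms. Since $B$ is Levi nondegenerate,
a section $X$ of $\mathcal D$ satisfies $[X,\mathcal D]\subset\mathcal D$
exactly when it is tangent to the fibers. The fibers are connected, so every
CR vector field projects to $B$. The projection is CR because $d\varpi$ maps
$H_S$ onto $H_B$.

On $B$, the Levi forms of rank one have $t=0$, because $k-1\ge2$. Their common
kernel is $H_\Sigma$. The orthogonal complement of $H_\Sigma$ with respect to
all Levi forms is $H_Q$. These two bundles are therefore invariant, and so are
the bundles $T\Sigma$ and $TQ$ that they generate by brackets. This gives the
splitting.
\end{proof}

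\begin{lemma}\label{base}
Let $Y$ be the lift to $S$ of a CR vector field on $M$. Then the flow of its
projection $Y_B$ to $B$ is
\[
(\tau,v,Z)\mapsto(\tau+ta,\ e^{tA}v,\ e^{tA}Ze^{tA^*}),
\]
where $a\in\R^k$ and $A$ is a complex matrix preserving the weight spaces.
\end{lemma}

\begin{proof}
Write $\vartheta=\Im\tau$. The $\C^k$-valued CR function $f=Y_\Sigma\tau$ is
$\Z^k$-periodic. A CR function on $\Sigma$ that does not depend on $\Re\tau$
is constant, so the Fourier series of $f$ has the form
$\sum a_\mu e^{2\pi i\mu\cdot\tau}$ with constant vectors $a_\mu$. Tangency to
$\Sigma$ means that $\vartheta\cdot f$ is real. Hence, for all unit vectors
$\vartheta$,
\[
\vartheta\cdot a_\mu=e^{4\pi\mu\cdot\vartheta}\,\vartheta\cdot\bar a_{-\mu}.
\]
Replacing $\vartheta$ by $-\vartheta$ gives the same identity with
$e^{-4\pi\mu\cdot\vartheta}$. So $a_\mu=0$ for $\mu\ne0$, and $a_0$ is real.

Sending $(v,Z)$ to the row space of the matrix $(I,v,Z)$ identifies $Q$ with a
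connected open set of maximal isotropic subspaces for a Hermitian form of
signature $(n,n+1)$. By (R1) and (R4), $Y_Q$ comes from
$\mathfrak{su}(n,n+1)$. It commutes with $h$, which acts by
$\delta_c^{-1}\oplus1\oplus\delta_c$. Every eigenvalue of $\delta_c$ exceeds
$1$, so $Y_Q$ is block diagonal and has the stated form.
\end{proof}

\begin{lemma}\label{vert}
For $Y$ as in Lemma \ref{base}, the components of $Y$ in the coordinates
$x,\tilde x,W,\tilde W$ vanish, and $Y_B\Psi=0$.
\end{lemma}

\begin{proof}
Denote these components by $\xi,\tilde\xi,\Xi,\tilde\Xi$. They are analytic CR
functions. Applying $Y$ to \eqref{S} gives
\begin{equation}\label{tang}
\Im\Xi=\xi x^*+x\xi^*+Y_B\Psi,\qquad
\Im\tilde\Xi=\tilde\xi\tilde x^*+\tilde x\tilde\xi^*.
\end{equation}
On a fixed fiber, $Y_B\Psi$ is constant. Thus
$(\xi,\tilde\xi,\Xi-iY_B\Psi,\tilde\Xi)$ is a CR vector field on that fiber,
and it is $\Lambda$-invariant. It is polynomial by (R3). Invariance under
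\eqref{heis} is then a polynomial condition on the parameters. This condition
holds on a full lattice, so the field is invariant under all of $\mathcal N$.

Consequently, on the fiber, $\xi$ and $\tilde\xi$ are constant, the polynomial
$\Xi$ is independent of $W$ and $\tilde W$, and
\[
\Xi(x+b,\tilde x+\tilde b)=\Xi(x,\tilde x)+2i\xi b^*
\]
for all complex $b,\tilde b$. The left side is holomorphic in $b$, so $\xi=0$
and $\Xi$ is constant on the fiber. The same applies to $\tilde\xi$ and
$\tilde\Xi$. We may therefore regard $\Xi$ and $\tilde\Xi$ as CR functions on
$B$, and \eqref{tang} becomes $\Im\Xi=Y_B\Psi$ and $\Im\tilde\Xi=0$.

Fix $\tau$ and a Hermitian matrix $\beta$. Then $E=\tr(\beta\Xi)$ is a CR
function on $Q$ whose imaginary part $P=\tr(\beta\,Y_B\Psi)$ is a polynomial
in $v,\bar v$. Every term of $P$ has degree at least two in $v$ and at least
two in $\bar v$, since this holds for $\Psi$ and $Y_B$ acts linearly on $v$.
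The derivatives of $E$ along Hermitian translations of $Z$ are real CR
functions, hence constant. So locally $E=\tr(\alpha Z)+E_0(v)$, with $\alpha$
Hermitian and $E_0$ holomorphic. Then $P=\tr(\alpha vv^*)+\Im E_0$ has
constant complex Hessian, which forces $P=0$.

Thus $Y_B\Psi=0$. Now $\Xi$ and $\tilde\Xi$ are Hermitian and CR, hence
constant. Invariance of $Y$ under $h$ gives $\Xi=\omega^2\Xi$ and
$\tilde\Xi=\tilde\omega^2\tilde\Xi$, so both vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\textup{(1)}]
For $(a,g)\in G'$, let $C$ be the action of $(\rho(a),g)\in L$ on $\C^n$. The
map
\[
(\tau,v,Z)\mapsto(\tau+a,Cv,CZC^*)
\]
preserves $\Psi$. Extended by the identity in the remaining coordinates, it
preserves $S$ and commutes with $\Gamma$. Since $\rho$ is faithful, no
nontrivial element of $\Gamma$ fixes those remaining coordinates. We obtain a
continuous injective homomorphism $G'\to\A(M)$.

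Conversely, consider a CR vector field on $M$. By Lemmas \ref{base} and
\ref{vert}, its lifted flow fixes $x,\tilde x,W,\tilde W$ and satisfies
$\Psi(\tau+ta,e^{tA}v)=\Psi(\tau,v)$. In particular $e^{tA}$ preserves $F$, so
by Lemma \ref{F} it is an element $(B_t,g_t)$ of $L$. Invariance of $\psi$
gives $B_t=\rho(ta)$. The flow thus comes from a one-parameter subgroup of
$G'$. Hence the identity component $G$ of $G'$ maps isomorphically onto
$\A_0(M)$.
\end{proof}

\section{Nondegenerate hypersurfaces}\label{hyp}

We treat Theorems \ref{A}(2) and \ref{B} together. For the former, $k$ and $L$
come from Lemma \ref{group}. For the latter, $L$ is any algebraic subgroup of
$\GL_l(\R)\times\GL_m(\R)$, and we put $k=0$, so that the variables
$\tau,\tau'$ below are absent and $\rho$ is the identity matrix.

Take $F$ from Lemma \ref{F}, and split its variables as
$y=(u,v_0)\in\C^{1+l}$ and $z=(v_1,\dots,v_s)$. For $\tau\in\C^k$ put
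$\sigma(\tau)=1\oplus\rho(\Re\tau)$ and
\[
\widehat F(\tau,y,z)=F(\sigma(\tau)y,z)
+|u|^4(\Re u)^{D-4}\sum_{j=1}^k\cos(2\pi\Im\tau_j).
\]
We use coordinates $(\zeta,\zeta',w)$ on a space $\C^N$, where
\[
\zeta=(\tau,y,\tilde y,z),\qquad\zeta'=(\tau',x,\tilde x,z'),\qquad w\in\C.
\]
Here $\tilde y\in\C^{1+l}$, and each group of coordinates in $\zeta'$ has the
same size as the corresponding group in $\zeta$. In this section $S$ denotes
the hypersurface $\{r=0\}$, where
\[
r=\Im w-\Phi-\widehat F,\qquad\Phi=2\Re(\zeta\cdot\overline{\zeta'}).
\]
Since $\widehat F$ does not involve $\zeta'$, the complex Hessian of
$\Phi+\widehat F$ in $(\zeta,\zeta')$ has determinant $\pm1$ and split
signature. In particular $S$ is Levi nondegenerate.

Consider the following affine maps of $\C^N$.
\begin{enumerate}
\item[(i)] For $b\in R^{1+l}$, the map $t_b$ is
\[
x\mapsto x+b,\qquad\tilde x\mapsto\tilde x+\tilde b,\qquad
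w\mapsto w+2i\bigl(y\cdot\bar b+\tilde y\cdot\bar{\tilde b}\bigr).
\]
These maps form an abelian group $\Lambda$.
\item[(ii)] For $a\in\C^k$, let $T_a$ be the map $\tau\mapsto\tau+a$,
$w\mapsto w+2i\tau'\cdot\bar a$. For $\mu\in\Z[i]^k$, let $\gamma_\mu$ be the
composition of $T_\mu$ with
\[
(y,\tilde y,x,\tilde x)\mapsto
\bigl(\sigma(-\mu)y,\ \sigma(-\mu)\tilde y,\ \sigma(\mu)^Tx,\
\sigma(\mu)^T\tilde x\bigr).
\]
\item[(iii)] With $c=\omega^{1/(D-1)}$, let $h$ be the diagonal map with the
following multipliers, where $v_j'$ is the part of $z'$ paired with $v_j$ and
$1\le j\le s$:
\[
\begin{array}{ccccccccc}
\tau&y&\tilde y&v_j&\tau'&x&\tilde x&v_j'&w\\ \hline
\rule{0pt}{2.6ex}
1&c&c^D/\tilde\omega&c^{j+1}&c^D&\omega&\tilde\omega&c^{D-j-1}&c^D
\end{array}
\]
\end{enumerate}
The maps $t_b$ and $\gamma_\mu$ preserve $r$, and $r\circ h=c^Dr$. Together
they generate a group
$\Gamma=\Lambda\rtimes(\Z[i]^k\times\langle h\rangle)$. Because $D>2s+2$, the
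multipliers of $h$ on the different groups of coordinates in $(\zeta,\zeta')$
are distinct. Let $\Omega\subset\C^N$ be the set where
$(\tau',y,\tilde y,z,z',w)\ne0$.

\begin{lemma}\label{compact}
The group $\Gamma$ acts freely, properly, and cocompactly on $\Omega$. The
quotient $M=(S\cap\Omega)/\Gamma$ is a compact, connected, cooriented
hypersurface in $\Omega/\Gamma$, with universal cover $S\cap\Omega$.
\end{lemma}

\begin{proof}
Put
\[
\eta=\bigl(\tau',\ \sigma(\tau)y,\ \sigma(\tau)\tilde y,\ z,\ z',\
w-2i(\tau'\cdot\bar\tau+y\cdot\bar x+\tilde y\cdot\bar{\tilde x})\bigr).
\]
Then $(\tau,x,\tilde x,\eta)$ are smooth coordinates on $\C^N$, and
$\Omega=\{\eta\ne0\}$. The subgroup $\Lambda\rtimes\Z[i]^k$ fixes $\eta$. It
acts freely and properly on the coordinates $(\tau,x,\tilde x)$, and the
quotient is a torus bundle over a torus. The map $h$ multiplies each component
of $\eta$ by a number of modulus greater than $1$. This proves the first
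assertion.

The hypersurface $S$ is a graph over a Euclidean space, and $S\setminus\Omega$
corresponds to a linear subspace of real codimension at least three. So
$S\cap\Omega$ is connected and simply connected. Finally, $\Gamma$ preserves
the sign of $r$.
\end{proof}

\begin{lemma}\label{entire}
Every smooth CR function $f$ on $S\cap\Omega$ extends to an entire function on
$\C^N$.
\end{lemma}

\begin{proof}
By (R2), $f$ is holomorphic near $S\cap\Omega$. Given $P\in\C^N$ with $z\ne0$,
put $t=r(P)/2$. Define an affine disc $\Delta_P(\lambda)$, $|\lambda|\le1$, by
changing three coordinates of $P$:
\[
(\tilde y_1,\tilde x_1,w)\mapsto
\bigl(\tilde y_1+\lambda,\ \tilde x_1+t\lambda,\
w+2i\lambda(\bar{\tilde x}_1+t\bar{\tilde y}_1)\bigr).
\]
Since $\widehat F$ does not involve these coordinates,
$r(\Delta_P(\lambda))=r(P)(1-|\lambda|^2)$. The boundary of the disc therefore
lies in $S\cap\Omega$, and
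\[
\hat f(P)=\frac1{2\pi}\int_0^{2\pi}f(\Delta_P(e^{i\phi}))\,d\phi
\]
is a real-analytic function on the connected set $\{z\ne0\}$. When $P\in S$,
the whole disc lies in $S\cap\Omega$. By the mean value property, $\hat f=f$
near such points. Hence $\hat f$ is holomorphic on $\{z\ne0\}$. It extends
across $\{z=0\}$, which has complex codimension at least two, and it agrees
with $f$ on $S\cap\Omega$ by continuity.
\end{proof}

Apply this lemma to the components of a lift of an automorphism of $M$, and to
those of its inverse. We see that the lift extends to a biholomorphism of
$\C^N$ which preserves $S$ and normalizes $\Gamma$. From now on, ``lift''
refers to this extension.

\begin{lemma}\label{jac}
If an automorphism of $M$ lies in $\A_0(M)$, or if $k=0$, then it has a lift
$f$ which commutes with $h$ and has constant Jacobian determinant.
\end{lemma}

\begin{proof}
An element of $\A_0(M)$ has a lift commuting with all of $\Gamma$.

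Suppose $k=0$, and let $f$ be any lift. Then $fhf^{-1}=t_bh^j$ for some $b$
and $j$. At the fixed point $f(0)$ this map has Jacobian $\det h$. Since
$\det t_b=1$ and $|\det h|>1$, we get $j=1$. Now
$t_{b'}ht_{b'}^{-1}=t_{(1-\omega)b'}h$, and $1-\omega$ is a unit. So we can
change $f$ by an element of $\Lambda$ to make it commute with $h$. The same
formula shows that $\Lambda=[\Gamma,\Gamma]$, so $f$ normalizes $\Lambda$.

In both cases $f\gamma f^{-1}$ and $\gamma$ have the same constant Jacobian
for every $\gamma\in\Gamma$. The Jacobian of $f$ thus descends to the compact
connected complex manifold $\Omega/\Gamma$, and is constant.
\end{proof}

\begin{lemma}\label{affine}
A lift as in Lemma \ref{jac} is the composition of some $T_a$, $a\in\C^k$,
with a linear map $(\xi,w)\mapsto(C\xi,\kappa w)$, where $\xi=(\zeta,\zeta')$
and $\kappa\in\R\setminus\{0\}$. The map $C$ acts separately on each group of
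coordinates, and
\begin{equation}\label{lin}
\Phi\circ C=\kappa\Phi,\qquad\widehat F_a\circ C=\kappa\widehat F,
\end{equation}
where $\widehat F_a(\tau,y,z)=\widehat F(\tau+a,y,z)$.
\end{lemma}

\begin{proof}
We use C. Fefferman's determinant \cite{Fef},
\[
J(r)=\det\begin{pmatrix}r&r_{\bar j}\\ r_i&r_{i\bar j}\end{pmatrix}.
\]
For our $r$ it is a nonzero constant. Write $r\circ f=\lambda r$. Along $S$,
\[
\lambda^{N+1}J(r)=J(r\circ f)=|\det f'|^2\,J(r)\circ f,
\]
so $\lambda$ equals a constant $\kappa$ on $S$. Thus $f$ multiplies the
contact form $\theta=i\partial r|_S$ by $\kappa$. The Reeb field of $\theta$
is a constant multiple of $\partial/\partial\Re w$. It follows that
$\partial f/\partial w=(0,\kappa)$ on $S$, and hence everywhere.

The point $f(0)$ is fixed by $h$, so it equals $T_a(0)$ for some $a$. The map
$T_a^{-1}f$ fixes $0$, commutes with $h$, and has the form
$(\xi,w)\mapsto(g(\xi),\kappa w+E(\xi))$. It takes $S$ to
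$\{\Im w=\Phi+\widehat F_a\}$. Therefore
\[
\Phi\circ g+\widehat F_a\circ g=\kappa\Phi+\kappa\widehat F+\Im E.
\]
As in the uniqueness of Bochner's normal coordinates, expand this identity at
$0$ in $\xi$ and $\bar\xi$. Because of the factor $\bar u^2$, neither
$\widehat F$ nor $\widehat F_a\circ g$ has terms of degree less than two in
$\bar\xi$. The terms of degree zero in $\bar\xi$ give $E=0$. If $C=g'(0)$ and
$\langle\ ,\ \rangle$ is the Hermitian form of $\Phi$, the terms of degree one
give
\[
\langle g(\xi),C\xi_1\rangle=\kappa\langle\xi,\xi_1\rangle
\quad\text{for all }\xi,\xi_1.
\]
So $g$ is linear, $g=C$, and \eqref{lin} follows. Since $C$ commutes with $h$,
it acts separately on each group of coordinates.
\end{proof}

We write $C_y$, $C_x$, and so on for the blocks of $C$. The first equation in
\eqref{lin} says that
\begin{equation}\label{dual}
C_{\zeta'}=\kappa\,(C_\zeta^*)^{-1}.
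\end{equation}

\begin{proof}[Proof of Theorem \ref{A}\textup{(2)}]
For $(a,g)\in G'$, let $(\rho(a),g)\in L$ act on $z$, and contragrediently on
$z'$. Composing with $T_a$ gives a map $f_{a,g}$ which preserves $r$ and
$\Omega$ and commutes with $\Gamma$. If $f_{a,g}=t_b\gamma_\mu h^j$, then
$\mu=a$. Since $f_{a,g}$ fixes $y$, we get $j=0$ and $\rho(a)=1$. Thus $a=0$,
and the action on $z$ shows that $g=1$. So we have a continuous injective
homomorphism $G'\to\A(M)$.

Lift a one-parameter subgroup of $\A(M)$ to one that commutes with $\Gamma$,
and apply Lemma \ref{affine} to its elements. The data $a$, $\kappa$, and $C$
vary continuously, so $\kappa>0$. Commutation with $t_b$ and $\gamma_\mu$
shows that $C_x$, $C_{\tilde x}$, and $C_\tau$ are the identity. By
\eqref{dual}, $C_y$, $C_{\tilde y}$, and $C_{\tau'}$ are multiplication by
$\kappa$. At $z=0$, equation \eqref{lin} and Lemma \ref{F}(2) give
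\[
\kappa^D\Bigl(1+\sum_j\cos2\pi\Im(\tau_j+a_j)\Bigr)
=\kappa\Bigl(1+\sum_j\cos2\pi\Im\tau_j\Bigr).
\]
Hence $\kappa=1$ and $\Im a\in\Z^k$, so $\Im a=0$ by continuity. Now
\eqref{lin} reads $F(\sigma(a)y,C_zz)=F(y,z)$. By Lemma \ref{F}(3), our map is
$f_{a,g}$ for some $(a,g)\in G'$. Every one-parameter subgroup of $\A(M)$
therefore comes from $G'$, and $\A_0(M)\cong G$.

Finally, suppose that a subgroup $K\subset G$ preserves a contact form on $M$.
The form lifts to $\theta/\phi$, where $\phi$ is a nonvanishing function on
$S\cap\Omega$. This function is invariant under $K$ and under
$\Lambda\rtimes\Z[i]^k$, and $\phi\circ h=c^D\phi$. By the proof of Lemma
\ref{compact}, $\eta$ is bounded on each level set of $\phi$, and hence on
each orbit of $K$. But $f_{a,g}$ acts on the component $v_2$ of $\eta$ by
$\rho(a)\oplus g$, and $v_2$ takes all values on $S\cap\Omega$. So $K$ is a
bounded group of matrices, $a$ is bounded on $K$, and $K$ has compact closure
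in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $k=0$. We show that
\begin{equation}\label{full}
\A^+(M)\cong\{(B,g)\in L:B\in\GL_l(\Z[\omega])\},
\end{equation}
where $\GL_l(\Z[\omega])$ has the discrete topology. The two assertions of the
theorem are the cases in which one of the two factors $\GL_l(\R)$,
$\GL_m(\R)$ is trivial.

Lift an element of $\A^+(M)$ as in Lemmas \ref{jac} and \ref{affine}. The lift
is linear and $\kappa>0$. By Lemma \ref{F}(3), it acts on $(y,z)$ as the
composition of $\delta_t$, where $t=\kappa^{1/D}$, with some $(B,g)\in L$. By
\eqref{dual},
\[
C_x=t^{D-1}\bigl(1\oplus(B^T)^{-1}\bigr).
\]
The lift normalizes $\Lambda$. This means that $C_x\in\GL_{1+l}(R)$ and that
$C_{\tilde x}$ is obtained from $C_x$ by applying $b\mapsto\tilde b$ to its
entries. In particular $t^{D-1}$ is a positive unit of $\Z[\omega]$, hence a
power of $\omega$. After composing with a power of $h$ we have $t=1$. Then
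$B\in\GL_l(\Z[\omega])$, and all blocks of $C$ are determined by $(B,g)$.

Conversely, for $(B,g)$ in the right side of \eqref{full}, these formulas with
$t=\kappa=1$ define a linear map which preserves $r$ and $\Omega$ and
normalizes $\Gamma$. The map depends multiplicatively on $(B,g)$. It fixes $0$
and the coordinate $u$, so it lies in $\Gamma$ only if it is the identity. We
have obtained a continuous bijective homomorphism of Lie groups, which proves
\eqref{full}.
\end{proof}

\begin{thebibliography}{BRWZ}

\bibitem[A]{Aldape} T. Aldape, \emph{Failure of Lichnerowicz-type result in
parabolic geometries of real rank at least $3$}, arXiv:2509.12542.

\bibitem[BFM]{BFM} U. Bader, C. Frances, and K. Melnick, \emph{An embedding
theorem for automorphism groups of Cartan geometries}, Geom. Funct. Anal.
\textbf{19} (2009).

\bibitem[BRWZ]{BRWZ} M. S. Baouendi, L. P. Rothschild, J. Winkelmann, and
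D. Zaitsev, \emph{Lie group structures on groups of diffeomorphisms and
applications to CR manifolds}, Ann. Inst. Fourier \textbf{54} (2004),
1279--1303.

\bibitem[BD]{BD} E. Bedford and J. Dadok, \emph{Bounded domains with
prescribed group of automorphisms}, Comment. Math. Helv. \textbf{62} (1987),
561--572.

\bibitem[Be]{Bel} V. K. Beloshapka, \emph{Finite-dimensionality of the group
of automorphisms of a real-analytic surface}, Math. USSR-Izv. \textbf{32}
(1989).

\bibitem[Bo]{Boggess} A. Boggess, \emph{CR manifolds and the tangential
Cauchy--Riemann complex}, CRC Press, 1991.

\bibitem[CCM]{CCM} J. S. Case, S. N. Curry, and V. S. Matveev, \emph{On the
Lichnerowicz conjecture for CR manifolds with mixed signature},
arXiv:1802.00083.

\bibitem[DG]{DG} G. D'Ambra and M. Gromov, \emph{Lectures on transformation
groups: geometry and dynamics}, Surveys in Differential Geometry \textbf{1}
(1991), 19--111.

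\bibitem[Fe]{Fef} C. Fefferman, \emph{Monge--Amp\`ere equations, the Bergman
kernel, and geometry of pseudoconvex domains}, Ann. of Math. \textbf{103}
(1976), 395--416.

\bibitem[Fr]{Frances} C. Frances, \emph{About pseudo-Riemannian Lichnerowicz
conjecture}, arXiv:1211.0635.

\bibitem[I]{Inoue} M. Inoue, \emph{On surfaces of class $\mathrm{VII}_0$},
Invent. Math. \textbf{24} (1974), 269--310.

\bibitem[IK]{IK} A. Isaev and W. Kaup, \emph{Regularization of local
CR-automorphisms of real-analytic CR-manifolds}, arXiv:0906.3079.

\bibitem[K]{Kan} S.-J. Kan, \emph{Complete hyperbolic Stein manifolds with
prescribed automorphism groups}, Comment. Math. Helv. \textbf{82} (2007),
371--383.

\bibitem[KZ]{KZ} W. Kaup and D. Zaitsev, \emph{On local CR-transformations of
Levi-degenerate group orbits in compact Hermitian symmetric spaces}, J. Eur.
Math. Soc. \textbf{8} (2006); arXiv:math/0412526.

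\bibitem[L]{Lee} J. M. Lee, \emph{CR manifolds with noncompact connected
automorphism groups}, J. Geom. Anal. \textbf{6} (1996); arXiv:math/9404201.

\bibitem[OV]{OV} A. L. Onishchik and E. B. Vinberg, \emph{Lie groups and
algebraic groups}, Springer, 1990.

\bibitem[SZ]{SZ} R. Saerens and W. R. Zame, \emph{The isometry groups of
manifolds and the automorphism groups of domains}, Trans. Amer. Math. Soc.
\textbf{301} (1987), 413--429.

\bibitem[S]{Schoen} R. Schoen, \emph{On the conformal and CR automorphism
groups}, Geom. Funct. Anal. \textbf{5} (1995), 464--481.

\bibitem[ST]{ST} G. B. Shabat and A. E. Tumanov, \emph{Realization of linear
Lie groups by biholomorphic automorphisms of bounded domains}, Funct. Anal.
Appl. \textbf{24} (1990).

\bibitem[W]{Wink} J. Winkelmann, \emph{Realizing connected Lie groups as
automorphism groups of complex manifolds}, Comment. Math. Helv. \textbf{79}
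(2004); arXiv:math/0204225.

\end{thebibliography}
\end{document}
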